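\documentclass[preprint,english]{imsart}
\RequirePackage{amsthm,amsmath,amssymb,mathtools,dsfont}
\RequirePackage[ruled,vlined]{algorithm2e}
\RequirePackage[numbers]{natbib}
\RequirePackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\startlocaldefs
\newcommand{\ind}{\mathds{1}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\sign}{sign}
\endlocaldefs

\begin{document}

\begin{frontmatter}
\title{Exact simulation of long-range spin glasses in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Exact simulation of spin glasses}

\begin{abstract}
The Doob--Gillespie algorithm needs order $n^2$ operations per unit time to simulate $n$ spins that all interact. Fast summation lowers this cost when the couplings have spatial structure, but not for spin glasses, whose couplings are independent random variables. We show that the Glauber dynamics of a Gaussian spin glass can be simulated exactly on $[0,T]$ in $n(T+\log n)^{\bigO(1)}$ expected operations, without generating the couplings. The output has the law of a trajectory in a freshly drawn sample of the disorder, and several replicas may share that sample. The result holds at every positive temperature for the Sherrington--Kirkpatrick model, for mixed $p$-spin models and for lattice glasses with square-summable power-law couplings. Any summable deterministic pair interaction may be added. The method uses an Euler approximation with frozen spins as a preconditioner, and removes its error by rejection sampling. For the Sherrington--Kirkpatrick model updated in a fixed order, we also give a simple algorithm of cost $\bigO(nT^2\log n)$ that applies to every update rule.
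\end{abstract}
\end{frontmatter}

\maketitle

\section{Introduction}

A finite spin system is a Markov jump process on $\{-1,1\}^n$ whose coordinates flip one at a time. Questions about its behaviour away from equilibrium are often studied by simulation, and the standard exact method is the Doob--Gillespie algorithm \cite{Doob,Gillespie}. When all pairs of sites interact, each flip alters all $n$ transition rates, so a path on $[0,T]$ costs order $n^2T$ operations. McVinish and Hodgkinson \cite{MH} reduced this cost by freezing the interactions over short time steps and evaluating them with fast summation methods. Their paths are approximate, and their error bounds are designed for couplings whose absolute sums stay bounded as $n$ grows.

Long-range spin glasses lie outside that setting. Their couplings have random signs, are only square summable, and have no structure for a fast summation method to use. The Sherrington--Kirkpatrick (SK) model \cite{SK} has order $n^2$ independent couplings, and the $p$-spin model has order $n^p$. A positive fraction of them influence the dynamics within one unit of time. It would therefore seem that an exact simulation must at least generate them.

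In this paper we show that it need not. We give an algorithm that samples the continuous-time Glauber dynamics of these models, with no error in distribution, in $n(T+\log n)^{\bigO(1)}$ expected operations. The exponent does not depend on $p$ or on the temperature. To our knowledge, no exact algorithm of cost $o(n^2)$ was previously known for this problem, even for the SK model with $T=1$.

\subsection{The basic model}

Let $\eta(t)\in\{-1,1\}^n$, where $n\geq2$. Each site carries an independent Poisson clock of unit rate. When the clock at site $i$ rings at time $t$, the spin $\eta_i$ is set to $\pm1$ with probability
\begin{equation}\label{eq:rates}
q_i^{\pm}(\eta)=\tfrac12\left[1\pm\tanh\big(\beta(t)v_i(\eta)\big)\right].
\end{equation}
This is the \emph{Glauber}, or heat-bath, dynamics. The inverse temperature $\beta(t)\in(0,\bar\beta]$ may vary with time, which allows for simulated annealing. The \emph{potentials} have three parts,
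\begin{equation}\label{eq:potential}
v_i(x)=u_i(x)+\partial_iH(x)+\sum_{j\neq i}J_{ij}x_j,\qquad u_i(x)=h_i+\sum_{j=1}^n s_{ij}x_j,
\end{equation}
any of which may vanish. The first is deterministic and is of the kind studied in \cite{MH}. The second comes from a centred Gaussian field $H$ on $\{-1,1\}^n$ with covariance
\begin{equation}\label{eq:cov}
\E H(x)H(x')=n\,\xi(x\cdot x'/n).
\end{equation}
Here $\partial_iH(x)=\frac12[H(x^{i,+})-H(x^{i,-})]$, where $x^{i,\pm}$ is $x$ with its $i$th spin set to $\pm1$. The SK potentials correspond to $\xi(r)=r^2/2$, and those of the $p$-spin model to $\xi(r)=r^p$. In the third part, the $J_{ij}=J_{ji}$ are independent Gaussian couplings on a lattice, with variances that decay as a power of the distance.

We call $(H,J)$ the \emph{disorder}. Our aim is to sample the path that results from drawing the disorder and then running (\ref{eq:rates}). This is the law sampled by a simulation study that draws new couplings for each run. Such studies often run several \emph{replicas}, which share the disorder but have independent clocks and updates, and we allow this too.

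Costs are counted in the usual model for exact random variate generation \cite{Devroye}. An arithmetic operation or comparison on real numbers, a memory access, an evaluation of an elementary function and a uniform random variable each cost one unit.

\subsection{Simulation without the couplings}

Each potential that the dynamics consults is Gaussian given those consulted before it. The potentials can therefore be drawn one after another with no reference to the couplings. Done directly, this requires solving a linear system of order $nT$ at each of about $nT$ updates. Three observations make each draw cheap.

First, the rule (\ref{eq:rates}) only needs the potential with some Gaussian noise added, because the logistic distribution is a scale mixture of normal distributions. The covariance matrix $\Sigma$ of these noisy potentials has eigenvalues bounded away from zero.

Second, suppose the configuration is frozen over time steps of length $\delta$, as in the Euler approximation of \cite{MH}. To leading order, the frozen potentials have a covariance matrix $A$ that is block diagonal plus low rank, so any entry of $A^{-1}$ is easy to compute. The error $R=\Sigma-A$ has small \emph{absolute} row sums, although the couplings themselves are not summable. The series
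\begin{equation}\label{eq:neumann}
\Sigma^{-1}=\sum_{r=0}^\infty(-A^{-1}R)^rA^{-1}
\end{equation}
can then be estimated without bias by a short random walk over past updates. It is enough to take $\delta$ to be a negative power of $T+\log n$.

Third, bounded unbiased estimates of the parameters of a normal distribution are enough to sample from it exactly. The step size therefore affects the cost of the method but not its output. Algorithm \ref{alg:main} gives an outline.

\begin{algorithm}[htbp]
\SetAlgoLined
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{Parameters of (\ref{eq:potential}), schedule $\beta(\cdot)$, initial state $\eta(0)$, horizon $T$}
\Output{The path $(\eta(t),\,0\leq t\leq T)$}
Draw the ring times $t_1<\dots<t_N$ and their sites $i_1,\dots,i_N$.\\
Draw Kolmogorov variables $\zeta_1,\dots,\zeta_N$ and put $\sigma=1\wedge\min_k\zeta_k/\beta(t_k)$.\\
\For{$k=1,\dots,N$}{
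Extend $A$ by one row and column, and update the representation (\ref{eq:woodbury}) of $A^{-1}$.\\
Draw the noisy potential $y_k$ from its conditional law, using Lemma \ref{lem:gauss} with random walk estimates of (\ref{eq:neumann}).\\
Set $\eta_{i_k}=\sign\big(y_k+(\zeta_k^2/\beta(t_k)^2-\sigma^2)^{1/2}g_k'\big)$, where $g_k'$ is standard normal.
}
\caption{Exact simulation of the Glauber dynamics (\ref{eq:rates})}
\label{alg:main}
\end{algorithm}

\subsection{Existing fast methods}

Several methods avoid evaluating full potentials when the couplings are absolutely summable or vary regularly in space. They include cluster algorithms \cite{LB,FT}, clock Monte Carlo \cite{MTD}, and exact implementations of the Metropolis rule based on successively refined bounds \cite{MCSJ,Predecision}. These methods do not give nearly linear cost for couplings that are merely square summable. Parallel algorithms for single-site dynamics \cite{LY,Lee} reduce the number of sequential rounds, but work from the full interaction matrix.

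The closest earlier work concerns synchronous dynamics. Eissfeller and Opper \cite{EO} simulated the $n\to\infty$ limit of the SK model with parallel updates. Lu \cite{Lu} gave an exact method for finite $n$ that generates $t$ adaptively chosen products with a Gaussian matrix in $\bigO(nt^2)$ operations. It rests on the conditioning technique familiar from \cite{Bolthausen}. Glauber dynamics consults order $nT$ different configurations, so applying Lu's method directly costs more than generating the matrix. Combining it with an Euler approximation is fast, but no longer exact.

That averaging over the disorder turns a spin glass into a system of mean-field type is the basis of the limit theorems in \cite{BAG,Grunwald}. Our algorithm may be seen as a computational use of this fact at finite $n$. Its sampling tools are classical: the random walk inversion of von Neumann and Ulam \cite{FL}, and the Poisson estimator used for exact simulation of diffusions \cite{BPRF}. Rejection sampling from unbiased estimates is an instance of a Bernoulli factory \cite{KO}, and has recently been used for log-concave sampling \cite{CCDR}. The new ingredient is the splitting $\Sigma=A+R$, together with estimates that hold for every adaptively chosen path.

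\subsection{Paper outline}

In \S\ref{sec:sweeps} we treat the SK model with sites updated in a fixed order, where a short argument suffices. The main results, for continuous time and the general potential (\ref{eq:potential}), are stated in \S\ref{sec:main}. Examples and limitations are discussed in \S\ref{sec:examples}. Appendix \ref{sec:tools} contains the sampling tools, and the theorems are proved in Appendix \ref{sec:proofs}.

\section{Updates in a fixed order}\label{sec:sweeps}

A \emph{sweep} updates the sites $1,\dots,n$ in that order. Repeating the same order lets us cut the coupling matrix into blocks, each of which is used only twice per sweep. Lu's method then applies to each block separately.

\begin{theorem}\label{thm:sweep}
Let $v_i(x)=h_i+n^{-1/2}\sum_{j\neq i}g_{ij}x_j$, where the $g_{ij}=g_{ji}$ are independent standard normal variables. Suppose that each update sets $x_i$ by a rule of unit cost, which may depend on the current value of $v_i(x)$, on the past and on independent randomness. Then $T$ sweeps, together with the $nT$ potentials they consult, can be sampled exactly in $\bigO(nT^2\log n)$ operations.
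\end{theorem}

The theorem includes the Metropolis rule and zero temperature, and improves on the direct cost $n^2T$ whenever $T=o(n/\log n)$. The argument does not extend to continuous time. There the order of the sites is new in each unit of time, and the blocks belonging to different orders overlap.

\section{Updates in continuous time}\label{sec:main}

\subsection{Assumptions}

One constant $K$ controls the strength of all three parts of the potential.

\begin{assumption}\label{ass:main}
The following hold for some known $K\geq1$.
\begin{itemize}
\item[(a)] For each $i$, $|h_i|+\sum_j|s_{ij}|\leq K$. At unit cost we can read $h_i$, $s_{ij}$ and $\sum_j|s_{ij}|$, and draw $j$ with probability proportional to $|s_{ij}|$.
\item[(b)] The field $H$ satisfies (\ref{eq:cov}) with $\xi\in\mathcal{C}^3([-1,1])$ and $|\xi'|,|\xi''|,|\xi'''|\leq K$. The functions $\xi$, $\xi'$ and $\xi''$ can be evaluated at unit cost.
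\item[(c)] Either $J=0$, or the sites form a $d$-dimensional discrete torus and the $J_{ij}=J_{ji}$ are centred Gaussian variables, independent of each other and of $H$. Their variances are given, and satisfy $\E J_{ij}^2=w(i-j)\leq K|i-j|^{-d-\gamma}$ for some $\gamma>0$.
\end{itemize}
\end{assumption}

For translation-invariant $s_{ij}$, one alias table \cite{Devroye} built in $\bigO(n)$ operations provides the sampling in (a). The function $\xi$ may depend on $n$. In (c) we put $w(0)=0$. For a pure power law, the couplings are square summable for all $\gamma>0$, but absolutely summable only for $\gamma>d$.

\subsection{Main result}

Throughout, $C$ denotes a constant that depends only on $d$ and $\gamma$, and is universal when $J=0$.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass:main} holds and that $\beta(t)\in(0,\bar\beta]$ can be evaluated at unit cost. For any initial state and any $T>0$, the path $(\eta(t),\,0\leq t\leq T)$ can be sampled exactly with an expected number of operations at most
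\[
Cn\left[K(1+\bar\beta)(T+\log n)\right]^C.
\]
The joint law of $\nu$ replicas can be sampled exactly within the same bound, with $T$ replaced by $\nu(T+1)$.
\end{theorem}

For bounded $K$ and $\bar\beta$, and $T$ at most a power of $\log n$, the cost is $n$ times a power of $\log n$. This is optimal up to logarithmic factors, since writing down $\eta(T)$ takes $n$ operations. The cost remains $o(n^2)$ for $T\leq n^c$, with some $c>0$. No mixing or high-temperature condition is involved.

The proof uses very little about Glauber dynamics, and gives a more general statement. A \emph{walker} is any randomised procedure that holds a configuration $x^k\in\{-1,1\}^n$ and, at its $k$th step, does the following. It visits a site $i_k$ of its choice and receives the \emph{answer}
\begin{equation}\label{eq:answer}
y_k=v_{i_k}(x^k)+\sigma g_k,
\end{equation}
where the $g_k$ are independent standard normal variables. It may then change the spin at $i_k$, which gives $x^{k+1}$. Its choices may depend on earlier answers in any way, but it has no other access to the disorder or to the $g_k$.

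\begin{theorem}\label{thm:walker}
Suppose that Assumption \ref{ass:main} holds, and let $\sigma\in(0,1]$ and an integer $\tau\geq1$ be given. There is an algorithm that answers any walker which visits each site at most $\tau$ times, such that the visits and answers have exactly the joint law defined by (\ref{eq:answer}). Its expected total number of operations is at most
\[
Cn\left[K\tau\sigma^{-1}\log(2n)\right]^C.
\]
\end{theorem}

Any local search that tolerates a little noise in the potentials can thus be run on an exact spin glass without constructing it.

\section{Examples and limitations}\label{sec:examples}

The \emph{mixed $p$-spin model} has
\[
H(x)=\sum_{p}c_p\,n^{-(p-1)/2}\sum_{i_1,\dots,i_p}g_{i_1\cdots i_p}x_{i_1}\cdots x_{i_p},\qquad \xi(r)=\sum_pc_p^2r^p,
\]
with independent standard normal coefficients. Part (b) of Assumption \ref{ass:main} holds with $K=1+\sum_pp^3c_p^2$. For the pure $p$-spin model and fixed $T$, Theorem \ref{thm:main} replaces $n^p$ operations, or $n^3$ by direct Gaussian conditioning, with $n(\log n)^{C}$. The deterministic part of (\ref{eq:potential}) accommodates an external field, a ferromagnetic bias, or a planted signal with $s_{ij}$ proportional to $x_i^*x_j^*/n$.

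The \emph{power-law spin glass} of Kotliar, Anderson and Stein \cite{KAS} has couplings of order $|i-j|^{-(d+\gamma)/2}$. Part (c) covers every exponent for which their variances are summable.

The \emph{Ising model with Kac potentials} simulated in \cite{MH} has $H=0$ and $J=0$. No linear algebra is then needed. Lemma \ref{lem:gauss}, applied at each update with noise level $\zeta_k/\beta(t_k)$, gives an exact path in $\bigO(n+(1+\bar\beta^2K^2)nT)$ expected operations. This special case is a routine use of Bernoulli factories, in the spirit of \cite{MTD}.

Overlaps between times or replicas can be read from the output, and energies are also accessible. Suppose that $v_i=\partial_i\mathcal{H}$ for a Hamiltonian $\mathcal{H}$. Let the walker pass once through the sites to turn its configuration $x$ into a chosen $x'$, and let $y_{(i)}$ be the answer at site $i$. Then $\sum_i(x_i'-x_i)y_{(i)}$ equals $\mathcal{H}(x')-\mathcal{H}(x)$ plus an independent centred normal error of variance at most $4\sigma^2n$. When the dynamics mixes in logarithmic time, as the SK dynamics does at high temperature \cite{AJKPV,Wang}, the theorem also gives approximate equilibrium replicas in nearly linear time.

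The results have three limitations. First, they concern freshly drawn Gaussian disorder, and give no speedup for a prescribed matrix of couplings. Second, the exponent $C$ produced by the proof is large. Theorem \ref{thm:main} is a statement about complexity, and we have not run numerical experiments. The algorithm of Theorem \ref{thm:sweep} is the one suited to implementation. Third, in continuous time the update rule must contain some Gaussian noise. We do not know whether the Metropolis rule or zero temperature can be simulated in nearly linear time in that setting.

\appendix

\section{Sampling from unbiased estimates}\label{sec:tools}

Let $M$ be a square matrix. A \emph{sampler of weight $\omega$} for $M$ is a randomised procedure that takes a row index $l$ and returns a column index $m$ and a number $W$ such that
\[
|W|\leq\omega,\qquad \E\big[W\ind\{m=m'\}\big]=M_{lm'}\quad\text{for every }m'.
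\]
If such a sampler exists, the absolute row sums of $M$ are at most $\omega$.

\begin{lemma}\label{lem:samplers}
Samplers can be constructed as follows.
\begin{itemize}
\item[(i)] Suppose that each row of $M$ vanishes outside a list of at most $c$ distinct indices, and that its entries are at most $\epsilon$ in absolute value. Then $M$ has a sampler of weight $c\epsilon$, which reads one position of the list and computes one entry.
\item[(ii)] If $M$ and $M'$ have samplers of weights $\omega$ and $\omega'$, then $MM'$ has a sampler of weight $\omega\omega'$, which calls each of them once.
\item[(iii)] If $M_r$ has a sampler of weight $\omega_r$ and $\omega=\sum_r\omega_r<\infty$, then $\sum_rM_r$ has a sampler of weight $\omega$, which calls the $r$th sampler with probability $\omega_r/\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), choose one of $c$ positions uniformly. Return the index $m$ found there with $W=cM_{lm}$, or return $W=0$ if the position is empty. For (ii), start the second sampler from the index returned by the first, and multiply the two numbers. For (iii), multiply the number returned by the $r$th sampler by $\omega/\omega_r$.
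\end{proof}

The next lemma turns estimates into exact samples. Rejection sampling alone would have an exponentially small acceptance probability. We avoid this by writing the target as a sum of normal variables, each of which is only slightly tilted.

\begin{lemma}\label{lem:gauss}
Let $\alpha_0>0$ and $b>0$ be known. Suppose that we can draw independent copies of a pair $(\hat\alpha,\hat\theta)$ with mean $(\alpha,\theta)$, such that $|\hat\alpha-\alpha_0|\leq\alpha_0/4$ and $|\hat\theta|\leq b$. Then we can sample exactly from the density proportional to $\exp(-\frac12\alpha y^2+\theta y)$, using $\bigO(1+b^2/\alpha_0)$ copies and other operations in expectation.
\end{lemma}

\begin{proof}
Let $k=\lceil b^2/\alpha_0\rceil$ and $c=(k\alpha_0)^{1/2}$, so that $c\geq b$. Draw $Z\sim N(0,4)$ and consider
\[
\hat\phi=\left(\frac{\hat\alpha}{2\alpha_0}-\frac18\right)Z^2-\frac{\hat\theta}{c}Z+1.
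\]
The coefficient of $Z^2$ lies in $[\frac14,\frac12]$ and $|\hat\theta/c|\leq1$. Hence $0\leq\hat\phi\leq\Lambda$, where $\Lambda=Z^2+2$. Given $Z$, draw a Poisson number, with mean $\Lambda$, of independent copies $\hat\phi_1,\hat\phi_2,\dots$. Accept $Z$ with probability $\prod_t(1-\hat\phi_t/\Lambda)$.

The conditional probability of acceptance given $Z$ is $\exp(-\E[\hat\phi\mid Z])$. An accepted value therefore has density proportional to $\exp(-\alpha z^2/(2\alpha_0)+\theta z/c)$. It is normal, with mean $\theta\alpha_0/(c\alpha)$ and variance $\alpha_0/\alpha$. The sum of $k$ accepted values, divided by $c$, has the required law $N(\theta/\alpha,1/\alpha)$.

Each trial uses $\E\Lambda=6$ copies on average, and succeeds with probability at least $\E e^{-\Lambda}=e^{-2}/3$. The bound on the cost follows from Wald's identity.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:sweep}}

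We first recall how to generate products with a Gaussian matrix \cite{Bolthausen,Lu}. Let $G$ be a $p\times p'$ matrix with independent $N(0,1/n)$ entries, accessed only through adaptively chosen products $Gx$ and $G^\top x'$. Let the columns of $V$ and $U$ be orthonormal bases for the spans of the vectors $x$ and $x'$ used so far, and store $GV$ and $G^\top U$. Given the past, $(I-UU^\top)G(I-VV^\top)$ has the law it would have for deterministic $U$ and $V$. For a unit vector $e$ orthogonal to the columns of $V$, we may therefore put
\[
Ge=U(G^\top U)^\top e+n^{-1/2}(I-UU^\top)g,
\]
with $g$ a new standard normal vector. A general $x$ is first split into its projection on the span of $V$ and a multiple of such an $e$. Products with $G^\top$ are treated in the same way. The $t$th product costs $\bigO((p+p')t)$ operations.

Now split $\{1,\dots,n\}$ recursively into two consecutive halves. A node of the resulting binary tree, with left half $I_1$ and right half $I_2$, is assigned the block $G=(n^{-1/2}g_{ij})_{i\in I_1,j\in I_2}$. Each pair $i<j$ belongs to exactly one block, so the blocks are independent.

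At the start of a sweep, give each site $i$ the running total $h_i$. To sweep a node, add $Gx_{I_2}$ to the totals of $I_1$ and sweep $I_1$. Then add $G^\top x_{I_1}$, with the updated spins, to the totals of $I_2$ and sweep $I_2$. The spins of one half do not change while the other half is swept. Hence, when the leaf $i$ is reached, its total is the current value of $v_i(x)$, and the update can be made.

Each block is used $2T$ times, at a total cost of $\bigO((|I_1|+|I_2|)T^2)$. Summing over the $\lceil\log_2n\rceil$ levels of the tree proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:walker}}

Call an operation \emph{cheap} if its expected cost is at most $C[K\tau\sigma^{-1}\log(2n)]^C$. The walker makes at most $n\tau$ steps. We fix the parameters
\begin{equation}\label{eq:params}
\begin{gathered}
\lambda=\frac{\sigma^2}{2},\qquad \kappa=\frac{2K^2\tau^2}{\lambda^3},\qquad \omega_A=\tau(\lambda^{-1}+\kappa),\\
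\delta=\frac{1}{360K^2\tau\omega_A^2},\qquad \omega_R=15K\tau\delta=\frac1{24K\omega_A^2}.
\end{gathered}
\end{equation}
Since $\omega_A\geq\lambda^{-1}\geq2$, we have $\omega_R\leq\lambda$ and $\omega_A\omega_R\leq\frac12$.

We begin with two reductions. If $n<1/\delta$, then the number of steps is at most $\tau/\delta$. All the answers can then be generated cheaply by direct Gaussian conditioning, using the covariances computed below. So assume that $\delta n\geq1$.

Next, by Assumption \ref{ass:main}(c), there is a radius $\varrho\leq C(K/\delta)^{1/\gamma}$ such that $\sum_{|t|>\varrho}w(t)\leq\delta$. Generate the $\bigO(n\varrho^d)$ couplings with $|i-j|\leq\varrho$ explicitly. Adding their contribution to an answer is cheap. They are independent of the remaining disorder, so we may regard this addition as a part of the walker. We may therefore assume that
\begin{equation}\label{eq:far}
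\bar w\coloneqq\sum_tw(t)\leq\delta.
\end{equation}
We build an alias table for $w/\bar w$ in $\bigO(n)$ operations.

\subsubsection{The conditional law of an answer}

Put $z_l=y_l-u_{i_l}(x^l)$. If the visits and configurations were deterministic, $(z_1,\dots,z_k)$ would be centred Gaussian with covariance matrix
\[
\Sigma=\Sigma_k=\sigma^2I+\Sigma^H+\Sigma^J\succeq\sigma^2I.
\]
To describe the entries in position $(l,m)$, write $i=i_l$, $j=i_m$ and $\rho=\sum_{t\notin\{i,j\}}x^l_tx^m_t$. Expanding the differences $\partial_iH$ and $\partial_jH$ with (\ref{eq:cov}) gives
\begin{equation}\label{eq:SigmaH}
\Sigma^H_{lm}=
\begin{dcases}
\frac n2\left[\xi\Big(\frac{\rho+1}n\Big)-\xi\Big(\frac{\rho-1}n\Big)\right]&\text{if }i=j,\\
\frac n4\,x^m_ix^l_j\left[\xi\Big(\frac{\rho+2}n\Big)-2\xi\Big(\frac{\rho}n\Big)+\xi\Big(\frac{\rho-2}n\Big)\right]&\text{if }i\neq j.
\end{dcases}
\end{equation}
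By the Mean Value Theorem, there is an $r^*\in[-1,1]$ with $|r^*-x^l\cdot x^m/n|\leq4/n$ such that
\begin{equation}\label{eq:mvt}
\Sigma^H_{lm}=\xi'(r^*)\ \text{ if }i=j,\qquad \Sigma^H_{lm}=n^{-1}x^m_ix^l_j\,\xi''(r^*)\ \text{ if }i\neq j.
\end{equation}
The symmetry of $J$ gives
\begin{equation}\label{eq:SigmaJ}
\Sigma^J_{lm}=\sum_tw(i-t)x^l_tx^m_t\ \text{ if }i=j,\qquad \Sigma^J_{lm}=w(i-j)x^m_ix^l_j\ \text{ if }i\neq j.
\end{equation}

The same formulas give the conditional law for an adaptive walker. Indeed, fix the walker's own randomness and a possible sequence $(i_l,x^l)_{l\leq k}$. The event that the walker follows this sequence is determined by the first $k-1$ coordinates of the Gaussian vector associated with it. Conditioning on those coordinates therefore gives the usual Gaussian conditional law for the last one.

Write $P=P_k=\Sigma_k^{-1}$. Given the past, $y_k$ has density proportional to $\exp(-\frac12z^\top Pz)$, that is, to $\exp(-\frac12\alpha y_k^2+\theta y_k)$ with
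\begin{equation}\label{eq:natural}
\alpha=P_{kk},\qquad \theta=-\sum_{m\leq k}P_{km}\big(y_m\ind\{m<k\}-u_{i_m}(x^m)\big).
\end{equation}
Both parameters are linear in $P$, so a sampler for $P$ will provide unbiased estimates of them.

We also need cheap access to the past. For each site we store the list of its visits and spin changes, from which any $x^l_t$ can be read in $\bigO(\tau)$ operations. To obtain inner products, let $\Delta_a=x^{a+1}_{i_a}-x^a_{i_a}$ and $c_l=\sum_{a<l}\Delta_ax^1_{i_a}$. Then
\[
x^l\cdot x^m=n+c_l+c_m+\sum_{a<l,\ a'<m}\Delta_a\Delta_{a'}\ind\{i_a=i_{a'}\}.
\]
The last term is a sum of weighted points $(a,a')$ over a rectangle with a corner at the origin, and each step adds at most $2\tau$ points. Keep the total weight of every nonempty dyadic rectangle in a balanced search tree. Each point lies in $\bigO(\log^2(n\tau))$ dyadic rectangles, and each required rectangle is a disjoint union of as many. Maintaining the tree is therefore cheap, and so is computing any entry of $\Sigma^H$ from (\ref{eq:SigmaH}).

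\subsubsection{The frozen covariance}

Divide the steps into \emph{epochs} of $L=\lfloor\delta n\rfloor$ consecutive steps. Since $L\geq\delta n/2$, there are at most $B=\lceil2\tau/\delta\rceil$ epochs. Let $\bar x^a$ be the configuration at the first step of epoch $a$, and let $r_{ab}=\bar x^a\cdot\bar x^b/n$. For a step $l$ in epoch $a$ and a step $m$ in epoch $b$, define
\begin{equation}\label{eq:frozen}
D_{lm}=\sigma^2\ind\{l=m\}+\xi'(r_{ab})\ind\{i_l=i_m\},\qquad F_{lm}=n^{-1}\bar x^b_{i_l}\bar x^a_{i_m}\xi''(r_{ab}).
\end{equation}
Put $A=D+F$ and $R=\Sigma-A$. These matrices are symmetric, and their entries do not change when later steps are added. The matrix $D$ is block diagonal, with one block of size at most $\tau$ for each site.

\begin{lemma}\label{lem:R}
At every step, $R$ has a cheap sampler of weight $\omega_R$. Moreover, $A\succeq\lambda I$ and $D\succeq\lambda I$.
\end{lemma}

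\begin{proof}
Write $R=R^H+\Sigma^J$, where $R^H=\sigma^2I+\Sigma^H-A$. Let $l$ lie in epoch $a$ and $m$ in epoch $b$. The configurations $x^l$ and $x^m$ differ from $\bar x^a$ and $\bar x^b$, respectively, in at most $L-1$ sites. The number $r^*$ in (\ref{eq:mvt}) therefore satisfies
\begin{equation}\label{eq:rstar}
|r^*-r_{ab}|\leq\frac4n+\frac{4(L-1)}n\leq4\delta.
\end{equation}
Fix $l$, and assign each $m$ to the first of the following four lists that contains it.
\begin{enumerate}
\item The steps with $i_m=i_l$. There are at most $\tau$ of them. By (\ref{eq:rstar}), $|R^H_{lm}|\leq4K\delta+K/n\leq5K\delta$.
\item The steps whose site has been visited during epoch $a$. There are at most $L\tau$ of them, and $|R^H_{lm}|\leq2K/n$.
\item The steps in epochs during which $i_l$ has been visited. There are at most $\tau L$ of them, and $|R^H_{lm}|\leq2K/n$.
\item All steps, of which there are at most $n\tau$. If $m$ is in none of the earlier lists, then $x^l_{i_m}=\bar x^a_{i_m}$ and $x^m_{i_l}=\bar x^b_{i_l}$. Hence $|R^H_{lm}|\leq4K\delta/n$, by (\ref{eq:mvt}) and (\ref{eq:rstar}).
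\end{enumerate}
We store the distinct sites visited in each epoch. A position in the second list is then such a site together with a visit number. A position in the third is an epoch together with a position within it. Reading a position, testing membership and computing $R^H_{lm}$ are all cheap. By parts (i) and (iii) of Lemma \ref{lem:samplers}, $R^H$ has a cheap sampler of weight $(5+2+2+4)K\tau\delta=13K\tau\delta$.

We treat the two cases in (\ref{eq:SigmaJ}) separately. In both, draw a site $t$ with probability $w(i_l-t)/\bar w$ and a visit number uniformly from $\{1,\dots,\tau\}$. For the first case, let $m$ be the visit to $i_l$ with that number, and return $W=\tau\bar w\,x^l_tx^m_t$. For the second, let $m$ be the visit to $t$ with that number, and return $W=\tau\bar w\,x^m_{i_l}x^l_t$. Return $W=0$ if there is no such visit. By (\ref{eq:far}), this gives a sampler for $\Sigma^J$ of weight $2\tau\delta$. The total weight for $R$ is at most $\omega_R$.

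A symmetric matrix has operator norm at most its largest absolute row sum. Hence $A=\Sigma-R\succeq(\sigma^2-\omega_R)I\succeq\lambda I$. Finally, each block of $D$ differs from the corresponding principal submatrix of $\Sigma$ by at most $4K\delta+\delta$ in every entry. Its least eigenvalue is therefore at least $\sigma^2-5K\tau\delta\geq\lambda$.
\end{proof}

\subsubsection{Inverting the covariance}

It is essential that the weight $\omega_A$ in the next lemma does not depend on $\delta$. This is what allows $\omega_R$ to be made small in comparison.

\begin{lemma}\label{lem:A}
At every step,
\begin{equation}\label{eq:Abar}
|(A^{-1})_{lm}|\leq\bar A_{lm}\coloneqq\lambda^{-1}\ind\{i_l=i_m\}+\kappa/n.
\end{equation}
At a total cost of $n$ cheap operations over the whole run, we can maintain a representation from which any entry of $A^{-1}$ is cheap to compute, and which gives a cheap sampler of weight $\omega_A$ for $A^{-1}$.
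\end{lemma}

\begin{proof}
Applying the resolvent identity twice gives
\[
A^{-1}-D^{-1}=-D^{-1}FD^{-1}+D^{-1}FA^{-1}FD^{-1}.
\]
Let $f$ and $f'$ be columns of $D^{-1}$. Each has at most $\tau$ nonzero entries and Euclidean norm at most $1/\lambda$, so its $\ell^1$ norm is at most $\sqrt\tau/\lambda$. The entries of $F$ are bounded by $K/n$, and $F$ has at most $n\tau$ rows. Therefore
\[
|f^\top Ff'|\leq\frac{K\tau}{n\lambda^2},\qquad \|Ff\|_2^2\leq n\tau\cdot\frac{K^2\tau}{n^2\lambda^2}=\frac{K^2\tau^2}{n\lambda^2}.
\]
Since $A\succeq\lambda I$, every entry of $A^{-1}-D^{-1}$ is bounded by $K\tau/(n\lambda^2)+K^2\tau^2/(n\lambda^3)\leq\kappa/n$. This proves (\ref{eq:Abar}).

To compute entries, index the columns of a matrix $U$ by ordered pairs $(a,b)$ of epochs that have begun, and put
\[
U_{l,(a,b)}=\ind\{l\text{ lies in epoch }a\}\,\bar x^b_{i_l},\qquad M_{(a,b),(b,a)}=n^{-1}\xi''(r_{ab}),
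\]
with all other entries of $M$ equal to zero. Then $F=UMU^\top$, and $M$ has order at most $B^2$. With $\Gamma=U^\top D^{-1}U$, the Woodbury identity gives
\begin{equation}\label{eq:woodbury}
A^{-1}=D^{-1}-D^{-1}U(I+M\Gamma)^{-1}MU^\top D^{-1}.
\end{equation}
The inverse on the right exists because $\det(I+M\Gamma)=\det A/\det D>0$.

As $D$ is block diagonal, $\Gamma$ is a sum of $n$ terms, one for each site, and each term is cheap to compute. A step within an epoch changes only the term of the visited site. Updating the inverse of that block, $\Gamma$ and $(I+M\Gamma)^{-1}$ is then cheap. At the start of an epoch we store $\bar x^a$, compute the $r_{ab}$ and rebuild $\Gamma$. This takes $n$ cheap operations and happens at most $B$ times. Any entry of (\ref{eq:woodbury}) is now cheap to compute.

By Lemma \ref{lem:samplers}(i), $D^{-1}$ has a sampler of weight $\tau/\lambda$, and $A^{-1}-D^{-1}$ has one of weight $n\tau\cdot\kappa/n$. These weights sum to $\omega_A$.
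\end{proof}

\begin{lemma}\label{lem:P}
At every step, $P$ has a cheap sampler of weight $2\omega_A$, and $P-A^{-1}$ has a cheap sampler of weight $1/(12K)$.
\end{lemma}

\begin{proof}
The absolute row sums of $A^{-1}R$ are at most $\omega_A\omega_R\leq\frac12$, so (\ref{eq:neumann}) holds. By Lemma \ref{lem:samplers}(ii), its $r$th term has a sampler of weight $\omega_A(\omega_A\omega_R)^r$, which makes $2r+1$ cheap calls. Apply Lemma \ref{lem:samplers}(iii). The chosen index $r$ is geometric, with bounded mean. Summing over $r\geq0$ gives weight at most $2\omega_A$. Summing over $r\geq1$ gives weight at most $2\omega_A^2\omega_R=1/(12K)$.
\end{proof}

\subsubsection{The size of the answers}

The cost of Lemma \ref{lem:gauss} will depend on the largest answer so far. A potential can be of order $\sqrt n$ at a configuration chosen with knowledge of the disorder. We show that a walker is very unlikely to find such a configuration.

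\begin{lemma}\label{lem:size}
For every walker as in Theorem \ref{thm:walker},
\[
\E\max_ly_l^2\leq CK^3\tau^2\omega_A^2\log(2n\tau).
\]
\end{lemma}

\begin{proof}
Let $N\leq n\tau$ be the total number of steps. Define a lower triangular $N\times N$ matrix $Q$ by $Q_{lm}=(P_l)_{lm}/(P_l)_{ll}^{1/2}$ for $m\leq l$, and put $\varepsilon=Qz$. By the conditional law found above, each $\varepsilon_l$ is standard normal given the past. Hence $\E\max_l\varepsilon_l^2\leq C\log(2n\tau)$.

The matrix $Q$ is the inverse of the Cholesky factor of $\Sigma_N$, so $Q\Sigma_NQ^\top=I$. This is an algebraic identity, and holds although $\Sigma_N$ is random. It follows that
\begin{equation}\label{eq:innov}
z=\Sigma_NQ^\top\varepsilon.
\end{equation}
By (\ref{eq:far}), (\ref{eq:mvt}) and (\ref{eq:SigmaJ}), the absolute row sums of $\Sigma_N$ are at most $\sigma^2+2K\tau+2\tau\delta\leq5K\tau$. It remains to bound the absolute column sums of $Q$.

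Let $\bar A$ be the $N\times N$ matrix in (\ref{eq:Abar}), and let $\bar R$ be the entrywise absolute value of $R$ at step $N$. Their row sums are at most $\omega_A$ and $\omega_R$. The matrix
\[
\bar P=\sum_{r=0}^\infty(\bar A\bar R)^r\bar A
\]
is symmetric and nonnegative, with row sums at most $2\omega_A$. At step $l$, the matrix $R$ is a principal submatrix of the one at step $N$, and (\ref{eq:Abar}) holds. So (\ref{eq:neumann}) gives $|(P_l)_{lm}|\leq\bar P_{lm}$ for all $m\leq l\leq N$. Also $(P_l)_{ll}\geq1/\Sigma_{ll}\geq1/(3K)$. Consequently, for each $m$,
\[
\sum_{l}|Q_{lm}|\leq\sqrt{3K}\sum_l\bar P_{lm}\leq2\sqrt{3K}\,\omega_A.
\]
Now (\ref{eq:innov}) yields $\max_l|z_l|\leq10\sqrt{3}K^{3/2}\tau\omega_A\max_l|\varepsilon_l|$. The lemma follows because $|y_l|\leq|z_l|+K$.
\end{proof}

\subsubsection{Answering the walker}

At step $k$ we update the stored quantities and compute $\alpha_0=(A^{-1})_{kk}$. Note that $\alpha_0\geq1/A_{kk}\geq1/(3K)$. We estimate the two parameters in (\ref{eq:natural}) as follows.

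Draw $(m,W)$ from row $k$ of the sampler for $P-A^{-1}$, and put $\hat\alpha=\alpha_0+W\ind\{m=k\}$. Then $\E\hat\alpha=\alpha$, and $|\hat\alpha-\alpha_0|\leq1/(12K)\leq\alpha_0/4$.

Next, draw $(m,W)$ from row $k$ of the sampler for $P$. With $i=i_m$, draw $j$ with probability proportional to $|s_{ij}|$, and put $\hat u=h_i+\sign(s_{ij})x^m_j\sum_t|s_{it}|$. If the row vanishes, put $\hat u=h_i$. Given $m$, this is an unbiased estimate of $u_{i_m}(x^m)$, and it is bounded by $K$. Hence
\[
\hat\theta=-W\big(y_m\ind\{m<k\}-\hat u\big)
\]
has mean $\theta$ and satisfies $|\hat\theta|\leq b_k\coloneqq2\omega_A(K+\max_{l<k}|y_l|)$. The bound $b_k$ is known to the algorithm.

Lemma \ref{lem:gauss} now produces $y_k$ with exactly the required conditional law, using $\bigO(1+Kb_k^2)$ cheap operations in expectation. By induction, the visits and answers have the joint law defined by (\ref{eq:answer}). In particular, Lemma \ref{lem:size} applies to the simulated answers and bounds $\E\max_kb_k^2$. Summing over at most $n\tau$ steps, and adding the cost in Lemma \ref{lem:A}, completes the proof. \qed

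\subsection{Proof of Theorem \ref{thm:main}}

Let $\zeta$ have the Kolmogorov distribution,
\begin{equation}\label{eq:kolmogorov}
\PP(\zeta\leq s)=\frac{\sqrt{2\pi}}{s}\sum_{j=1}^\infty\exp\left(-\frac{(2j-1)^2\pi^2}{8s^2}\right),\qquad s>0.
\end{equation}
We use two known facts. The variable $\zeta$ can be generated exactly in bounded expected time \cite[\S IV.5]{Devroye}. If $g$ is an independent standard normal variable, then $2\zeta g$ has the standard logistic distribution \cite{AM}. The second fact gives
\begin{equation}\label{eq:mixture}
\PP\left(v+\zeta g/\beta>0\right)=\frac1{1+e^{-2\beta v}}=\tfrac12\left[1+\tanh(\beta v)\right].
\end{equation}

Draw the ring times $t_k$, their sites $i_k$ and the variables $\zeta_k$ as in Algorithm \ref{alg:main}, and condition on them. They are independent of the disorder. Let $\tau$ be one more than the largest number of rings at a site, and let $\sigma=1\wedge\min_k\zeta_k/\beta(t_k)$. Consider the walker that visits $i_1,i_2,\dots$ and sets the visited spin to
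\[
\sign\Big(y_k+\big(\zeta_k^2/\beta(t_k)^2-\sigma^2\big)^{1/2}g_k'\Big),
\]
where the $g_k'$ are new standard normal variables. The total noise added to the potential at step $k$ is $N(0,\zeta_k^2/\beta(t_k)^2)$, independently over $k$. Averaging over the $\zeta_k$ and using (\ref{eq:mixture}), we see that for each value of the disorder this walker performs the dynamics (\ref{eq:rates}). By Theorem \ref{thm:walker}, its path can be sampled exactly, at a conditional expected cost of at most $Cn[K\tau\sigma^{-1}\log(2n)]^C$.

It remains to average this bound. The number of rings at each site is Poisson with mean $T$, so $\E\tau^p\leq C_p(T+\log n)^p$ for every $p\geq1$. By (\ref{eq:kolmogorov}), $\PP(\zeta\leq s)\leq Ce^{-1/s^2}$. A union bound over the rings, whose expected number is $nT$, gives
\[
\E\sigma^{-p}\leq C_p(1+\bar\beta)^p\left[\log(2+nT)\right]^{p/2}.
\]
The Cauchy--Schwarz inequality now gives the stated cost.

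For $\nu$ replicas, let a single walker run them one after another. Between two replicas it visits every site once, ignores the answers, and sets the spins to the next initial state. The number of visits to a site is at most $\nu$ plus a Poisson variable with mean $\nu T$, and the same estimates apply. \qed

\end{document}
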